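\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Abb}{\mathbb{A}}
\newcommand{\Bbb}{\mathbb{B}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\vbf}{\mathbf{v}}
\newcommand{\abf}{\mathbf{a}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\RHom}{R\mathrm{Hom}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\elm}{\mathrm{elm}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\hilb}[1]{S^{[#1]}}
\numberwithin{equation}{section}

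\title[Birational dynamics of Beauville-Mukai systems]{Birational dynamics of Beauville-Mukai systems: sublinear entropy in high genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An automorphism of a $2n$-dimensional hyperk\"ahler manifold with first dynamical degree $\lambda$ has entropy $n\log\lambda$. We show that this fails for birational maps, even up to a constant factor. On Hilbert schemes and Beauville-Mukai systems of a fixed K3 surface we construct birational self-maps with $\lambda>1$ independent of $n$ and with entropy $O(\sqrt n)$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Let $S$ be a projective K3 surface and let $L$ be an ample line bundle whose general member is a smooth curve of genus $n$. The \emph{Beauville-Mukai system} $M(0,L,-1)$ compactifies a relative Jacobian over $|L|$. It is a hyperk\"ahler manifold of dimension $2n$, birational to the Hilbert scheme $\hilb{n}$. When $S$ has Picard rank one, Qin and Sawon \cite{QS22} studied the chain of flops joining these two spaces. In that case the chain is finite, and so is the group of birational self-maps. In higher Picard rank a chain of flops can return to the variety it started from and produce a self-map of infinite order. This paper is about the complexity of such maps when the genus is large.

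The complexity of a birational self-map $f$ is measured by its dynamical degrees $\lambda_0(f),\dots,\lambda_{2n}(f)$, which are the exponential growth rates of the multidegrees of the graphs of its iterates (see Section~\ref{pre-dyn}). On a hyperk\"ahler manifold, $\lambda_1(f)$ is the spectral radius of $f^*$ on $H^2$, so it can be computed by lattice theory. For automorphisms it determines all of the others.

\begin{thm}\cite[Theorem 1.1]{Ogu09}\label{Oguiso}
Let $f$ be an automorphism of a hyperk\"ahler manifold of dimension $2n$. Then $\lambda_p(f)=\lambda_{2n-p}(f)=\lambda_1(f)^p$ for $0\leq p\leq n$, and the topological entropy of $f$ is $\htop(f)=n\log\lambda_1(f)$.
\end{thm}

On a projective manifold of $\mathrm{K3}^{[n]}$ type, $\lambda_1(f)$ is either $1$ or at least Lehmer's number $1.176\ldots$ (see \cite[Theorem 1.1]{MM26}). Thus the positive entropies of automorphisms are bounded below by a linear function of $n$.

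A birational self-map of a hyperk\"ahler manifold is an isomorphism in codimension one, and it acts on $H^2$ by a monodromy operator, just as an automorphism does. One might therefore expect Theorem~\ref{Oguiso} to give at least the right order of magnitude for birational maps. Our main result is that it does not.

\begin{thm}\label{Main}
Let $S$ be an elliptic K3 surface with a section $\Sigma$, fibre class $F$, and infinite Mordell-Weil group. There are constants $\lambda>1$ and $K$ such that, for every sufficiently large odd $n$, the Hilbert scheme $\hilb{n}$ has a birational self-map $f_n$ with
\begin{align*}
\lambda_1(f_n)=\lambda\qquad\mbox{and}\qquad \lambda_p(f_n)\leq e^{K\sqrt n}\quad\mbox{for all }p.
\end{align*}
In particular, $\htop(f_n)\leq K\sqrt n$. The same holds for every Beauville-Mukai system of genus $n$ on $S$. If $\langle\Sigma,F\rangle^\perp\subset\NS(S)$ contains a class whose square is not divisible by $4$, then $n$ need not be odd.
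\end{thm}

Since $\lambda>1$, a theorem of Lo Bianco \cite{LB19} shows that $f_n$ preserves no non-trivial rational fibration and that its very general orbit is Zariski dense. So the small entropy is not explained by a factor of smaller dimension.

We construct $f_n$ on another birational model, a moduli space of rank two sheaves, by composing elementary transformations along smooth rational curves. Its action on $H^2$ is given by an element of the Weyl group of $S$. The construction works on any K3 surface with suitable rational curves (Theorem~\ref{Weyl}). Such a map changes a sheaf only along a fixed curve, and this property alone forces small entropy. We measure the change by an integer that we call the \emph{level} (Definition~\ref{LevelDef}), and we prove the following bound in every rank.

\begin{thm}\label{Bound}
Let $H$ be a very ample divisor on a K3 surface $S$. Fix $r\geq2$ and $c\in\NS(S)$ with $\gcd(r,c\cdot H)=1$. There is a constant $K$ with the following property. If $M_H(r,c,s)$ has dimension $2n\geq2$ and $g$ is a birational self-map of it of level $b$, then
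\begin{align*}
\log\lambda_p(g)\leq K\,b\,(\sqrt n+b)\qquad\mbox{for all }p.
\end{align*}
\end{thm}

The proof does not follow the individual flops. We describe a general sheaf by a small matrix of sections, with $O(n)$ coefficients in total. The relation between a sheaf and its image under about $\sqrt n/b$ iterates of $g$ is then expressed by equations of degree $r+1$ in $O(n)$ further unknowns. These equations may have many unwanted solutions. However, every irreducible family of solutions has isotropic image in the square of the moduli space, so the graph of the iterate, which is half-dimensional, is the image of an entire component. B\'ezout's inequality now bounds the entropy of these $\sqrt n/b$ steps by $O(n)$.

The drop in entropy cannot be detected from the deformation type and the action on $H^2$.

\begin{thm}\label{Jump}
Let $\lambda=49+20\sqrt6$. For every sufficiently large $n$ there are a projective manifold $M$ of $\mathrm{K3}^{[n]}$ type and a birational self-map $f$ of $M$ such that
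\begin{enumerate}
\item $\max_p\log\lambda_p(f)\leq K\sqrt n$, where $K$ is independent of $n$,
\item there are arbitrarily small projective deformations of $M$ on which $f^*$ is induced by an automorphism of entropy $n\log\lambda$.
\end{enumerate}
\end{thm}

Our results are upper bounds. We do not prove that the order $\sqrt n$ is optimal; see Remark~\ref{Open}.

Section 2 collects the facts that we need about moduli spaces and degrees. In Section 3 we define the level and prove Theorem~\ref{Bound}. In Section 4 we construct maps of bounded level from elementary transformations and compute their action on cohomology. Section 5 applies this to elliptic K3 surfaces and contains the proofs of Theorems~\ref{Main} and~\ref{Jump}.

\subsection*{Relations to previous work}
The birational models of moduli spaces of sheaves on K3 surfaces were classified by Bayer and Macr\`i \cite{BM14}, and those of Beauville-Mukai systems were made explicit in low rank in \cite{QS22}. Work on the dynamics of birational self-maps of hyperk\"ahler manifolds has concentrated on $\lambda_1$; see \cite{LB19} for primitivity, \cite{DOORV26} for its behavior in families, and \cite{MM26} for its smallest values. Log-concavity bounds the remaining degrees by $\lambda_1^n$. We are not aware of an earlier sequence of examples with $\lambda_1>1$ in which they were shown to be subexponential in $n$.

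The ingredients of our argument are classical. Birational maps attached to spherical sheaves were studied by Markman \cite{Mar01}, and correspondences along $(-2)$-curves by Yoshioka \cite{Yos06}, following Nakajima's work on quiver varieties. Lemma~\ref{Isotropic} is Mumford's argument \cite{Mum69}; see \cite{OGr13} for its use on moduli spaces of sheaves. Lemma~\ref{VeryStable} is a rank two case of the estimates in \cite[Chapter 9]{HL10}. The idea of bounding entropy by the degree of a space of finite orbits goes back to Gromov \cite{Gro03}.

\subsection*{Notation and convention}
We work over $\C$. Throughout, $S$ is a projective K3 surface, $H$ is a very ample divisor on $S$, and $E(m):=E\otimes\Ocal_S(mH)$. For a smooth rational curve $C\subset S$, the sheaf $\Ocal_C(a)$ is the line bundle of degree $a$ on $C$, and $s_C(x):=x+(x\cdot C)C$ is the reflection of $H^2(S,\Z)$ in $C$. A property holds for a \emph{general} point if it holds on a dense Zariski open set.

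\section{Preliminaries}
\subsection{Moduli spaces of sheaves}\label{pre-mod}
The Mukai vector of a sheaf $E$ on $S$ is $\vbf(E)=\ch(E)\sqrt{\mathrm{td}(S)}$. With the pairing
\begin{align*}
((r,c,s),(r',c',s'))=c\cdot c'-rs'-r's
\end{align*}
we have $\chi(E,E')=-(\vbf(E),\vbf(E'))$. The moduli space of $\mu_H$-stable torsion-free sheaves with Mukai vector $\vbf$ is either empty or smooth of pure dimension $\vbf^2+2$, and it carries a symplectic form $\omega$ \cite{Muk84}.

Suppose that $\vbf=(r,c,s)$ with $r\geq2$ and $\gcd(r,c\cdot H)=1$, and write $\vbf^2=2n-2$. Then every semistable sheaf is $\mu_H$-stable, and the moduli space $M=M_H(\vbf)$ is projective and has a universal sheaf. By \cite{Yos01}, $M$ is non-empty and irreducible for $n\geq0$. For $n\geq2$ it is a hyperk\"ahler manifold of $\mathrm{K3}^{[n]}$ type, and the universal sheaf induces a Hodge isometry
\begin{align*}
\theta:\vbf^\perp\xrightarrow{\ \sim\ }H^2(M,\Z),
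\end{align*}
where the orthogonal complement is taken in $H^*(S,\Z)$.

The length $l$ quotients of a rank $r$ bundle on $S$ form an irreducible variety of dimension $l(r+1)$ \cite[Theorem 6.A.1]{HL10}. If $E^{\vee\vee}/E$ has length $l$, then $\vbf(E^{\vee\vee})^2=\vbf(E)^2-2rl$. It follows that a general $E\in M$ is locally free.

\begin{lem}\label{Isotropic}
Let $T$ be a smooth irreducible variety. Let $\Fcal$ and $\Fcal'$ be vector bundles on $T\times S$ whose fibres belong to $M$, with classifying maps $u,u':T\to M$. Suppose that $\Fcal$ and $\Fcal'$ are isomorphic over $T\times(S\setminus Z)$ for some curve $Z\subset S$. Then the image of $(u,u'):T\to M\times M$ has dimension at most $2n$.
\end{lem}
\begin{proof}
Let $\omega_S$ be a non-zero $2$-form on $S$. A class $\gamma\in\mathrm{CH}^2(T\times S)_\Q$ acts as a correspondence and gives a $2$-form $\gamma^*\omega_S$ on $T$. If $\gamma$ is the class of a subvariety $V$, this form is the trace of the pull-back of $\omega_S$ to $V$ when $V$ dominates $T$, and is zero otherwise. In particular, $\gamma^*\omega_S=0$ if $\gamma$ is supported on $T\times Z$.

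The form $u^*\omega$ is obtained by pairing $\omega_S$ with the trace of the square of the Atiyah class of $\Fcal$ \cite[Chapter 10]{HL10}. Thus it equals $\ch_2(\Fcal)^*\omega_S$ up to a universal constant, and likewise for $\Fcal'$. By the localization sequence, $\ch_2(\Fcal)-\ch_2(\Fcal')$ is represented by a cycle on $T\times Z$. Therefore $u^*\omega=u'^*\omega$. This means that the image is isotropic for the symplectic form $\mathrm{pr}_1^*\omega-\mathrm{pr}_2^*\omega$ on the $4n$-dimensional manifold $M\times M$.
\end{proof}

\subsection{Dynamical degrees}\label{pre-dyn}
Let $g$ be a birational self-map of a smooth projective variety $M$ of dimension $2n$, and let $A$ be a very ample class. Write $\Gamma_j\subset M\times M$ for the closure of the graph of $g^j$. The \emph{dynamical degrees} of $g$ are
\begin{align*}
\lambda_p(g):=\lim_{j\to\infty}\left(\Gamma_j\cdot \mathrm{pr}_1^*A^{2n-p}\cdot\mathrm{pr}_2^*A^{p}\right)^{1/j},\qquad 0\leq p\leq 2n.
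\end{align*}
By \cite{DS05} these limits exist, they are invariant under birational conjugacy, and
\begin{align}\label{DS}
\htop(g)\leq\max_p\log\lambda_p(g).
\end{align}
We have $\lambda_p(g^k)=\lambda_p(g)^k$ and $\lambda_0(g)=\lambda_{2n}(g)=1$. The function $p\mapsto\log\lambda_p(g)$ is concave by the Khovanskii-Teissier inequalities. If $\deg\Gamma_j$ denotes the degree in the Segre embedding, then
\begin{align}\label{Segre}
\lambda_p(g)\leq\liminf_{j\to\infty}(\deg\Gamma_j)^{1/j}.
\end{align}
When $M$ is hyperk\"ahler, $g$ is an isomorphism in codimension one. Hence $(g^j)^*=(g^*)^j$ on $H^2(M,\Z)$, and $\lambda_1(g)$ is the spectral radius of $g^*$.

\subsection{B\'ezout's inequality}
For a closed subset $V$ of an affine space, let $\deg V$ be the sum of the degrees of all its irreducible components, whatever their dimensions. It is at least the number of components. We will use the following standard estimates (cf.\ \cite{Hei83}).

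\begin{lem}\label{Bezout}
Let $W\subset V$ be the zero set of a collection of polynomials of degree at most $d$, where $d\geq1$. Then $\deg W\leq d^{\dim V}\deg V$. If the collection has $k$ members, then also $\deg W\leq d^k\deg V$.
\end{lem}
\begin{proof}
We may assume that $V$ is irreducible and $W\neq V$. Choose one of the polynomials that does not vanish on $V$. By B\'ezout's theorem its zero set in $V$ has degree at most $d\deg V$, and it has smaller dimension. The two claims follow by induction on $\dim V$ and on $k$, respectively.
\end{proof}

\section{Birational maps of bounded level}
In this section we fix $r\geq2$ and $c$ with $\gcd(r,c\cdot H)=1$. We set $\vbf=(r,c,s)$ and $M=M_H(\vbf)$, and we assume that $\dim M=2n\geq2$. All implied constants depend only on $S$, $H$, $r$, and $c$.

\subsection{The level}
\begin{defn}\label{LevelDef}
Let $b\geq1$ be an integer. A birational self-map $g$ of $M$ has \emph{level $b$} if there is a non-zero section $\delta\in H^0(\Ocal_S(2b))$ such that, for general $E\in M$, there are homomorphisms
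\begin{align*}
g(E)(-b)\xrightarrow{\ \varphi\ }E\xrightarrow{\ \psi\ }g(E)(b)
\end{align*}
whose composition is multiplication by $\delta$.
\end{defn}

We stress that $\delta$ does not depend on $E$. We do not require $b$ to be minimal.

\begin{lem}\label{Additive}
If $g$ and $g'$ have levels $b$ and $b'$, then $g'\circ g$ has level $b+b'$. In particular, $g^k$ has level $kb$ for $k\geq1$.
\end{lem}
\begin{proof}
If $E$ is general then so is $g(E)$. Composing the homomorphisms for $g$ at $E$ with those for $g'$ at $g(E)$ gives the claim, with the section $\delta\delta'$.
\end{proof}

\subsection{Describing sheaves by matrices}
The next lemma is the source of the square root in our bounds.

\begin{lem}\label{Generation}
There is a positive integer $m=O(\sqrt n)$ such that $E(m)$ and $E^\vee(m)$ are globally generated for general $E\in M$.
\end{lem}
\begin{proof}
Choose $\vbf_0=(r,c,s_0)$ with $-2\leq\vbf_0^2<2r-2$, and fix $G_0\in M_H(\vbf_0)$. These choices do not depend on $n$. We have $\vbf=\vbf_0-(0,0,l)$ with $0\leq l\leq n$. By Serre vanishing and Riemann-Roch, there is a positive integer $t=O(\sqrt n)$ with
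\begin{align*}
H^1(G_0(t))=0,\qquad H^2(G_0(t-1))=0,\qquad\mbox{and}\qquad h^0(G_0(t))\geq l.
\end{align*}
For $1\leq i\leq l$, we let $G_i$ be the kernel of a surjection $G_{i-1}\to\Ocal_{x_i}$ onto a skyscraper sheaf, chosen so that $H^0(G_{i-1}(t))\to H^0(\Ocal_{x_i})$ is non-zero. Such a surjection exists because $G_{i-1}$ is torsion-free and, inductively, $h^0(G_{i-1}(t))\geq l-i+1$. The two vanishing statements pass from $G_{i-1}$ to $G_i$. Hence $G_l$ is $(t+1)$-regular. It is $\mu_H$-stable with Mukai vector $\vbf$.

Since $M$ is irreducible, a general $E\in M$ is $(t+1)$-regular, and so $E(m)$ is globally generated for every $m\geq t+1$. The same argument applies to $M_H(r,-c,s)$, whose locally free locus is identified with that of $M$ by duality.
\end{proof}

Fix such an $m$ and set $R=r+2$. A globally generated rank $r$ bundle on a surface is generated by $R$ sections. Thus for general $E\in M$ there are a surjection $\pi$ and an inclusion of a subbundle $\iota$,
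\begin{align*}
\Ocal_S(-m)^{R}\xrightarrow{\ \pi\ }E\xrightarrow{\ \iota\ }\Ocal_S(m)^{R},
\end{align*}
and $E$ is the image of the matrix $P=\iota\pi$.

Let $\Abb$ be the vector space of $R\times R$ matrices with entries in $H^0(\Ocal_S(2m))$. Let $Y\subset\Abb$ be the closed set of matrices that have rank at most $r$ at every point of $S$, with its reduced structure. The matrices that have rank exactly $r$ at every point form an open subset of $Y$, because $S$ is proper. Over this subset their images form a family of vector bundles. Mukai vectors are locally constant in families and stability is an open condition, so
\begin{align*}
Y^\circ:=\{P\in Y\;|\;P\mbox{ has constant rank }r\mbox{ and }\mathrm{im}(P)\in M\}
\end{align*}
is open in $Y$. We obtain a dominant morphism
\begin{align*}
u:Y^\circ\to M,\qquad P\mapsto\mathrm{im}(P).
\end{align*}

\subsection{The degree bound}
\begin{prop}\label{OneStep}
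Suppose that $g$ has level $b$, and set
\begin{align*}
N=R^2\left(h^0(\Ocal_S(2m))+2h^0(\Ocal_S(2m+b))\right).
\end{align*}
Then $\lambda_p(g)\leq(r+1)^N$ for all $p$.
\end{prop}
\begin{proof}
Let $\delta$ be as in Definition~\ref{LevelDef}. Let $\Bbb$ be the vector space of pairs $(Q,Q')$ of $R\times R$ matrices with entries in $H^0(\Ocal_S(2m+b))$, so that $N=\dim\Abb+\dim\Bbb$. For $P,P'\in\Abb$ and $(Q,Q')\in\Bbb$, consider the homomorphism
\begin{align}\label{Block}
\begin{pmatrix}P&Q\\ Q'&\delta P'\end{pmatrix}:\Ocal_S(-m)^R\oplus\Ocal_S(-m-b)^R\to\Ocal_S(m)^R\oplus\Ocal_S(m+b)^R.
\end{align}
For $j\geq1$, let $W_j\subset\Abb^{j+1}\times\Bbb^j$ be the set of tuples $(P_0,\dots,P_j,Q_1,Q_1',\dots,Q_j,Q_j')$ such that each of the matrices
\begin{align*}
B_i:=\begin{pmatrix}P_{i-1}&Q_i\\ Q'_i&\delta P_i\end{pmatrix},\qquad 1\leq i\leq j,
\end{align*}
has rank at most $r$ at every point of $S$. The minors of size $r+1$ of $B_i$ are sections of line bundles on $S$, and their coefficients are polynomials of degree $r+1$ on $\Abb^{j+1}\times\Bbb^j$. These polynomials define $W_j$. By Lemma~\ref{Bezout},
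\begin{align}\label{DegW}
\deg W_j\leq(r+1)^{jN+\dim\Abb}.
\end{align}
At a point of $W_j$, all of the $P_i$ lie in $Y$. Let $W_j^\circ\subset W_j$ be the open subset where they all lie in $Y^\circ$, and define
\begin{align*}
\rho:W_j^\circ\to M\times M,\qquad \rho=(u(P_0),u(P_j)).
\end{align*}

We first show that the image of $\rho$ contains a general point of the graph $\Gamma_j$. Let $E\in M$ be general and let $E'=g(E)$. Choose any matrices $P=\iota\pi$ and $P'=\iota'\pi'$ describing $E$ and $E'$ as above. With $\varphi$ and $\psi$ as in Definition~\ref{LevelDef}, put $Q=\iota\varphi\pi'$ and $Q'=\iota'\psi\pi$, where we suppress the twists. Since $\psi\varphi=\delta$, the matrix (\ref{Block}) equals
\begin{align*}
\begin{pmatrix}\iota\\ \iota'\psi\end{pmatrix}\begin{pmatrix}\pi&\varphi\pi'\end{pmatrix}.
\end{align*}
It factors through $E$, so it has rank at most $r$ everywhere. Applying this to consecutive members of a general orbit $E,g(E),\dots,g^j(E)$, we get a point of $W_j^\circ$ over $(E,g^j(E))$. Consequently, $W_j$ has an irreducible component $T$ such that the closure of $\rho(T\cap W_j^\circ)$ contains $\Gamma_j$.

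Next we show that this closure is equal to $\Gamma_j$. Let $T^\circ$ be the smooth locus of $T\cap W_j^\circ$, and let $\Fcal_i$ be the image of $P_i$, a rank $r$ bundle on $T^\circ\times S$. Let $Z\subset S$ be the union of the curve $\delta=0$ and a member of $|H|$. Over $T^\circ\times(S\setminus Z)$ the diagonal blocks of $B_i$ have rank $r$, so $B_i$ has constant rank $r$. The projection of $\mathrm{im}(B_i)$ to $\Ocal_S(m)^R$ contains $\Fcal_{i-1}$ in every fibre, and is therefore an isomorphism onto $\Fcal_{i-1}$. In the same way, the other projection is an isomorphism onto $\Fcal_i(b)$. The line bundle $\Ocal_S(b)$ is trivial on $S\setminus Z$. Thus
\begin{align*}
\Fcal_0\cong\Fcal_1\cong\cdots\cong\Fcal_j\qquad\mbox{over }T^\circ\times(S\setminus Z).
\end{align*}
By Lemma~\ref{Isotropic}, the closure of $\rho(T^\circ)$ has dimension at most $2n$. It is irreducible and contains $\Gamma_j$, so it equals $\Gamma_j$.

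It remains to compare degrees. Fix a projective embedding of $M$. We can cover $Y^\circ$ by finitely many open sets on each of which $u$ is given by polynomials without common zeros. Let $d\geq1$ bound the degrees of these polynomials; it does not depend on $j$. On a dense open subset $T'\subset T^\circ$, the composition of $\rho$ with the Segre embedding is then given by polynomials of degree at most $2d$. A general linear subspace of codimension $2n$ meets $\Gamma_j$ in $\deg\Gamma_j$ distinct points, all of which lie in $\rho(T')$. Its preimage in $T'$ therefore has at least $\deg\Gamma_j$ irreducible components. This preimage is open in the zero set in $T$ of $2n$ polynomials of degree at most $2d$. Lemma~\ref{Bezout} and (\ref{DegW}) give
\begin{align*}
\deg\Gamma_j\leq(2d)^{2n}\deg T\leq(2d)^{2n}(r+1)^{jN+\dim\Abb}.
\end{align*}
We conclude by taking $j$-th roots and using (\ref{Segre}).
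\end{proof}

\begin{proof}[Proof of Theorem~\ref{Bound}]
We have $h^0(\Ocal_S(t))=\frac12t^2H^2+2$ for $t\geq1$. By Lemma~\ref{Generation} and Proposition~\ref{OneStep}, there is a constant $K_0$ such that every map $g$ of level $b$ satisfies
\begin{align}\label{Quadratic}
\log\lambda_p(g)\leq K_0(n+b^2).
\end{align}
If $b\geq\sqrt n$, the right hand side is at most $2K_0b^2$ and we are done. If $b<\sqrt n$, let $k=\lfloor\sqrt n/b\rfloor$, so that $k\geq\sqrt n/(2b)$. By Lemma~\ref{Additive}, $g^k$ has level $kb\leq\sqrt n$. Applying (\ref{Quadratic}) to $g^k$, we obtain
\begin{align*}
\log\lambda_p(g)=\frac1k\log\lambda_p(g^k)\leq\frac{2K_0n}{k}\leq4K_0\,b\sqrt n.
\end{align*}
Thus we can take $K=4K_0$.
\end{proof}

\section{Elementary transformations along rational curves}
From now on the rank is two. For $c\in\NS(S)$, let $M^\mu(c,n)$ be the moduli space of $\mu_H$-stable torsion-free sheaves $E$ of rank two with $c_1(E)=c$ and $\vbf(E)^2=2n-2$. It is empty or smooth of pure dimension $2n$. When $c\cdot H$ is odd and it is non-empty, it is one of the spaces $M_H(\vbf)$ of Section~\ref{pre-mod}. To compute the action of our maps on $H^2$, we need to construct them outside a subset of codimension two.

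\subsection{Two dimension counts}
For a rank two torsion-free sheaf $E$, let
\begin{align*}
e(E):=\min\{(c_1(E)-2c_1(L))\cdot H\;|\;L\subset E\mbox{ has rank one}\}.
\end{align*}
Then $e(E)=e(E^{\vee\vee})$, and $E$ is $\mu_H$-stable if and only if $e(E)>0$. If $E'\subset E$ has rank two and $c_1(E')=c_1(E)-C$, then
\begin{align}\label{Drop}
e(E')\geq e(E)-C\cdot H.
\end{align}

\begin{lem}\label{VeryStable}
Fix $e_0>0$. The sheaves $E\in M^\mu(c,n)$ with $e(E)\leq e_0$ form a subset of dimension at most $\frac32n+O(1)$.
\end{lem}
\begin{proof}
Let $l$ be the length of $E^{\vee\vee}/E$. There is a non-split exact sequence
\begin{align*}
0\to L\to E^{\vee\vee}\to L'\otimes\Ical_\xi\to0,
\end{align*}
where $L$ and $L'$ are line bundles, $\xi$ has finite length $l'$, and $\zeta:=L'\otimes L^{-1}$ satisfies $0<\zeta\cdot H\leq e_0$. A Chern class computation gives
\begin{align*}
4(l+l')=2n+\zeta^2+6.
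\end{align*}
In particular, $\zeta^2\geq-2n-6$. By the Hodge index theorem there are only finitely many possibilities for $\zeta$ for each $n$, and $\zeta^2\leq e_0^2$. Moreover, $h^0(\zeta)$ is bounded independently of $n$, since only finitely many effective classes have degree at most $e_0$. As $h^2(\zeta)=0$, Serre duality and Riemann-Roch give
\begin{align*}
\dim\Ext^1(L'\otimes\Ical_\xi,L)=h^1(\zeta\otimes\Ical_\xi)\leq h^0(\zeta)+l'-\tfrac12\zeta^2-2.
\end{align*}
The sheaf $E$ is determined by $\zeta$, the subscheme $\xi$, the extension class up to scalar, and a length $l$ quotient of $E^{\vee\vee}$. It therefore depends on at most
\begin{align*}
2l'+\left(h^0(\zeta)+l'-\tfrac12\zeta^2-3\right)+3l=\tfrac32n+\tfrac14\zeta^2+h^0(\zeta)+\tfrac32
\end{align*}
parameters.
\end{proof}

Let $C\subset S$ be a smooth rational curve. Suppose that $E$ is locally free along $C$, with $E|_C\cong\Ocal_C(a)\oplus\Ocal_C(a')$ and $a<a'$. The \emph{elementary transformation} of $E$ along $C$ is
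\begin{align*}
\elm_C(E):=\ker(E\to\Ocal_C(a)).
\end{align*}
It is locally free along $C$ and contains $E(-C)$, with quotient $\Ocal_C(a')$. Since $C^2=-2$, there is an exact sequence
\begin{align}\label{Restriction}
0\to\Ocal_C(a+2)\to\elm_C(E)|_C\to\Ocal_C(a')\to0.
\end{align}

\begin{lem}\label{Balanced}
Suppose that $c\cdot C=2a+1$ is odd, and let $n\gg0$. There is an open subset $U\subset M^\mu(c,n)$, with complement of codimension at least two, such that every $E\in U$ has the following properties:
\begin{enumerate}
\item $e(E)>C\cdot H$,
\item $E$ is locally free along $C$,
\item $E|_C\cong\Ocal_C(a)\oplus\Ocal_C(a+1)$.
\end{enumerate}
\end{lem}
\begin{proof}
Property (1) holds outside codimension two by Lemma~\ref{VeryStable}.

Suppose that (2) fails, and let $l\geq1$ be the length of $E^{\vee\vee}/E$. The double dual moves in dimension at most $2n-4l$. Its length $l$ quotients whose support meets $C$ form a proper closed subset of an irreducible variety of dimension $3l$. So $E$ moves in dimension at most $2n-l-1\leq2n-2$.

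Finally, suppose that (1) and (2) hold but (3) fails. Then $E|_C\cong\Ocal_C(i)\oplus\Ocal_C(i+t+2)$ for some $i$ and some $t\geq1$. Let $E'=\elm_C(E)$, which is $\mu_H$-stable by (\ref{Drop}). We have $\chi(E,\Ocal_C(i))=-t$ and $\vbf(\Ocal_C(i))^2=-2$, so
\begin{align*}
\vbf(E')^2=\vbf(E)^2-2t-2.
\end{align*}
Hence only finitely many $t$ occur, and $E'$ moves in dimension at most $2n-2t-2$. The sheaf $E$ is a non-split extension of $\Ocal_C(i)$ by $E'$. By Serre duality and (\ref{Restriction}),
\begin{align*}
\dim\Ext^1(\Ocal_C(i),E')&=h^1\left((E'|_C)^\vee\otimes\Ocal_C(i)\right)\\
&\leq h^1(\Ocal_C(-2))+h^1(\Ocal_C(-t-2))=t+2.
\end{align*}
Thus $E$ moves in dimension at most $(2n-2t-2)+(t+1)\leq2n-2$.
\end{proof}

\begin{lem}\label{Twist}
In the situation of Lemma~\ref{Balanced}, $\elm_C$ defines an injective morphism $U\to M^\mu(c-C,n)$. It is induced by an autoequivalence of the derived category of $S$, which acts on $H^*(S,\Z)$ as the reflection in $(0,C,a+1)$.
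\end{lem}
\begin{proof}
The sheaf $\Ocal_C(a)$ is spherical, with Mukai vector $(0,C,a+1)$. The inverse of its spherical twist \cite{ST01} sends $E$ to the shifted cone
\begin{align*}
\mathrm{Cone}\left(E\to\RHom(E,\Ocal_C(a))^\vee\otimes\Ocal_C(a)\right)[-1].
\end{align*}
For $E\in U$ we have $\RHom(E,\Ocal_C(a))=R\Gamma(\Ocal_C\oplus\Ocal_C(-1))=\C$, so this object is $\elm_C(E)$. In particular, the square of the Mukai vector is preserved. The sheaf $\elm_C(E)$ is $\mu_H$-stable by (\ref{Drop}), and we obtain a morphism by applying the autoequivalence to families.

By (\ref{Restriction}), the restriction of $\elm_C(E)$ to $C$ is $\Ocal_C(a+1)\oplus\Ocal_C(a+2)$. Its quotient $\Ocal_C(a+1)$ is unique, so $\elm_C(\elm_C(E))=E(-C)$. This proves injectivity.
\end{proof}

\begin{rem}
The spherical class $-(0,C,a+1)$ has pairing $1$ with $\vbf(E)$. Numerically, it is of the same type as the class that defines the Brill-Noether wall of a Beauville-Mukai system in \cite{QS22}.
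\end{rem}

\subsection{Self-maps from the Weyl group}
\begin{defn}
A sequence $(C_1,\dots,C_q)$ of smooth rational curves on $S$, with repetitions allowed, is \emph{$c$-admissible} if
\begin{enumerate}
\item $(c-C_1-\cdots-C_{i-1})\cdot C_i$ is odd for $1\leq i\leq q$,
\item the class of $C_1+\cdots+C_q$ is divisible by two in $\NS(S)$.
\end{enumerate}
\end{defn}

Given such a sequence, we can choose the very ample divisor $H$ so that $c\cdot H$ is odd, for instance by adding $C_1$ to a large even multiple of an ample divisor. For $\vbf=(2,c,s)$ we will use the isometric embedding
\begin{align*}
\nu:H^2(S,\Q)\to\vbf^\perp\otimes\Q,\qquad\nu(x)=\left(0,x,\tfrac12\,c\cdot x\right).
\end{align*}
Its image is the orthogonal complement of $\vbf$ and $(0,0,1)$.

\begin{thm}\label{Weyl}
Let $(C_1,\dots,C_q)$ be $c$-admissible, let $w=s_{C_q}\cdots s_{C_1}$, and assume that $c\cdot H$ is odd. There are constants $n_0$ and $K$ with the following property. If $M=M_H(2,c,s)$ has dimension $2n$ with $n\geq n_0$, then $M$ has a birational self-map $f$ such that
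\begin{enumerate}
\item under $\theta$, the isometry $f^*$ acts as $w^{-1}$ on $\nu(H^2(S,\Q))$ and trivially on its orthogonal complement,
\item $\lambda_1(f)$ is the spectral radius of $w$,
\item $\log\lambda_p(f)\leq K\sqrt n$ for all $p$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $D=C_1+\cdots+C_q$ and let $J$ be the line bundle with $J^{2}\cong\Ocal_S(D)$. We define
\begin{align*}
E_0=E,\qquad E_i=\elm_{C_i}(E_{i-1}),\qquad\mbox{and}\qquad f(E)=E_q\otimes J.
\end{align*}
Take $n_0\geq2$ large enough for Lemma~\ref{Balanced} to apply at each of the $q$ steps. By Lemma~\ref{Twist}, each step is an injective morphism between spaces of pure dimension $2n$, defined outside codimension two. The preimage of a subset of codimension at least two under such a morphism again has codimension at least two. Thus $f$ is an injective morphism from an open subset $M^\circ\subset M$ to $M$, and $M\setminus M^\circ$ has codimension at least two. Since $M$ is irreducible, $f$ is birational.

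(1) On $M^\circ$ the map $f$ is induced by an autoequivalence $\Phi$, the composition of $q$ inverse spherical twists with tensoring by $J$. If $\Ecal$ is the universal sheaf, then $(f\times\mathrm{id})^*\Ecal$ and $\Phi(\Ecal)$ agree over $M^\circ\times S$ up to a line bundle from $M^\circ$. Since $\Phi$ preserves the Mukai pairing, we get $f^*\theta(\Phi(\abf))=\theta(\abf)$ in $H^2(M^\circ,\Z)=H^2(M,\Z)$ for all $\abf\in\vbf^\perp$. The isometry $\Phi$ fixes $\vbf$ and $(0,0,1)$, so it preserves the image of $\nu$ and is trivial on its orthogonal complement. On a vector of the form $(0,x,*)$, the reflection in $(0,C_i,*)$ replaces $x$ by $s_{C_i}(x)$, whereas tensoring by $J$ leaves $x$ unchanged. Hence $\Phi(\nu(x))=\nu(w(x))$.

(2) This follows from (1), as an isometry and its inverse have the same eigenvalues.

(3) We have $E_{i-1}(-C_i)\subset E_i\subset E_{i-1}$ for each $i$, and therefore $E(-D)\subset E_q\subset E$. This gives homomorphisms
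\begin{align*}
f(E)\otimes J^{-1}=E_q\to E\to E_q(D)=f(E)\otimes J
\end{align*}
whose composition is multiplication by an equation $\delta_D$ of $D$. Choose $b\geq1$ such that $J^{-1}(b)$ has a non-zero section $\tau$. Composing with $\tau$ at both ends, we see that $f$ has level $b$, with $\delta=\tau^2\delta_D$. The integer $b$ does not depend on $n$, so the claim follows from Theorem~\ref{Bound}.
\end{proof}

\section{Examples}
\subsection{Elliptic K3 surfaces}
We now find admissible sequences for which $w$ has spectral radius greater than one and $M$ is birational to a Hilbert scheme.

\begin{proof}[Proof of Theorem~\ref{Main}]
Take $\Sigma$ as the zero section. The sections that meet every fibre in the same component as $\Sigma$ form a subgroup of finite index in the Mordell-Weil group. Let $\Sigma_1$ be an element of infinite order in this subgroup. Its class can be written as
\begin{align*}
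\Sigma_1=\Sigma+\tfrac h2F+x,\qquad x\in\langle\Sigma,F\rangle^\perp,\qquad x^2=-h,
\end{align*}
and $h\geq4$ because $\Sigma_1\cdot\Sigma\geq0$. Let $\Sigma'$ be the double of $\Sigma_1$ in the group law. The class $(\Sigma'-\Sigma)-2(\Sigma_1-\Sigma)$ is vertical and orthogonal to every fibre component, so it is a multiple of $F$. Using $\Sigma'^2=-2$, we find
\begin{align*}
\Sigma'=\Sigma+2hF+2x\qquad\mbox{and}\qquad\Sigma\cdot\Sigma'=2h-2\geq6.
\end{align*}

Let $y\in\langle\Sigma,F\rangle^\perp$ and set $c=\Sigma+F+y$. Then $c\cdot\Sigma=-1$. Since $\Sigma'\equiv\Sigma$ modulo $2\NS(S)$, the number $(c-\Sigma)\cdot\Sigma'$ is odd and $\Sigma+\Sigma'$ is divisible by two. Thus $(\Sigma,\Sigma')$ is $c$-admissible. The isometry $w=s_{\Sigma'}s_\Sigma$ is trivial on the orthogonal complement of $\Sigma$ and $\Sigma'$. On their span it has determinant $1$ and trace $(2h-2)^2-2$. Its spectral radius $\lambda>1$ is therefore given by
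\begin{align}\label{Trace}
\lambda+\lambda^{-1}=(2h-2)^2-2.
\end{align}

Choose $H$ with $c\cdot H$ odd. The space $M=M_H(2,c,s)$ has dimension $2n$, where
\begin{align*}
n=\tfrac12y^2+1-2s.
\end{align*}
As $s$ varies, we obtain all odd $n$ from $y=0$, and all even $n$ from any $y$ with $y^2\equiv2\pmod4$. By Theorem~\ref{Weyl}, for $n\gg0$ the space $M$ has a birational self-map with $\lambda_1=\lambda$ and $\log\lambda_p\leq K\sqrt n$ for all $p$.

The rank $2$ is coprime to the fibre degree $c\cdot F=1$. By \cite[Theorem 1.1]{Bri98}, the moduli space with Mukai vector $(2,c,s)$ for a suitable polarization is birational to the Hilbert scheme of $n$ points on a relative Jacobian of the elliptic fibration. This relative Jacobian is isomorphic to $S$, because there is a section. A change of generic polarization does not change the birational class of the moduli space \cite[Theorem 1.1]{BM14}. Hence $M$ is birational to $\hilb{n}$.

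If $L$ is ample and its general member is smooth of genus $n$, then a general $\xi\in\hilb{n}$ lies on a unique curve $B\in|L|$, and $\xi\mapsto L|_B(-\xi)$ is a birational map to $M(0,L,-1)$. Dynamical degrees are birational invariants, so the theorem follows, with the entropy bound given by (\ref{DS}).
\end{proof}

For an automorphism, every ratio $\lambda_p/\lambda_{p-1}$ equals $\lambda_1$ or $\lambda_1^{-1}$. For our maps, most of these ratios are close to $1$.

\begin{cor}\label{Ratios}
The maps of Theorem~\ref{Main} satisfy
\begin{align*}
\left|\log\frac{\lambda_p(f_n)}{\lambda_{p-1}(f_n)}\right|\leq\frac{K\sqrt n}{\min(p,\,2n+1-p)}\qquad\mbox{for }1\leq p\leq2n.
\end{align*}
In particular, $\lambda_n(f_n)/\lambda_{n-1}(f_n)\to1$, although $\lambda_1(f_n)=\lambda$ is constant.
\end{cor}
\begin{proof}
Write $\ell_p=\log\lambda_p(f_n)$. This is a concave sequence with $\ell_0=\ell_{2n}=0$, so
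\begin{align*}
-\frac{\ell_{p-1}}{2n+1-p}\leq\ell_p-\ell_{p-1}\leq\frac{\ell_p}{p}.
\end{align*}
Now use $\ell_{p-1},\ell_p\leq K\sqrt n$.
\end{proof}

\subsection{A surface of Picard rank three}
Let $S$ be a K3 surface whose N\'eron-Severi lattice is the orthogonal sum of a hyperbolic plane and $\langle-6\rangle$. It has an elliptic fibration with a section and irreducible fibres, such that $\NS(S)=\langle\Sigma,F\rangle\oplus\Z x$ with $x^2=-6$. The Mordell-Weil group is infinite cyclic. In the previous proof we can take $h=6$, so that
\begin{align*}
\Sigma'=\Sigma+2z,\qquad\mbox{where }z:=6F+x.
\end{align*}
By (\ref{Trace}), $\lambda=49+20\sqrt6$. We use $c=\Sigma+F$ for odd $n$ and $c=\Sigma+F+x$ for even $n$.

\begin{proof}[Proof of Theorem~\ref{Jump}]
Let $\vbf=(2,c,s)$ and $M=M_H(\vbf)$, and let $f$ be the map attached to $(\Sigma,\Sigma')$ by Theorem~\ref{Weyl}. It satisfies (1).

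For (2), let $\Lambda=\Z\Sigma\oplus\Z z$. This is a primitive sublattice of $\NS(S)$ of signature $(1,1)$, with
\begin{align*}
(\alpha\Sigma+\beta z)^2=-2\left((\alpha-3\beta)^2-6\beta^2\right).
\end{align*}
Let $\Lambda_M$ be the set of integral vectors in $\nu(\Lambda\otimes\Q)$. Explicitly,
\begin{align*}
\Lambda_M=\{\nu(\eta)\;|\;\eta\in\Lambda\mbox{ and }c\cdot\eta\mbox{ is even}\}.
\end{align*}
We need two properties of this lattice.
\begin{itemize}
\item It contains no vector of square $-2$. Indeed, reducing $(\alpha-3\beta)^2-6\beta^2=1$ modulo $8$ shows that $\beta$ is even and $\alpha$ is odd. Since $c\cdot\Sigma=-1$ and $c\cdot z\in\{0,6\}$, the number $c\cdot(\alpha\Sigma+\beta z)$ is then odd.
\item The sublattice $\Z\vbf\oplus\Lambda_M$ of $H^*(S,\Z)$ is primitive. Indeed, suppose that $t\vbf+\nu(\eta)$ is integral, with $t\in\Q$ and $\eta\in\Lambda\otimes\Q$. Its rank $2t$ is an integer. If $2t$ were odd, its first Chern class would give $c\in\Lambda+2\NS(S)$. This is impossible, as the coefficient of $F$ in $c$ is odd. So $t\in\Z$ and $\nu(\eta)\in\Lambda_M$.
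\end{itemize}

We view $\Lambda_M$ inside $H^2(M,\Z)$ via $\theta$. Let $M'$ be a very general small deformation of $M$ along which $\Lambda_M$ stays of type $(1,1)$. Then $\NS(M')=\Lambda_M$, so $M'$ is projective. The algebraic part of its Mukai lattice is $\Z\vbf\oplus\Lambda_M$. By \cite[Theorem 1]{BHT15}, the Mori cone of $M'$ is generated by the positive cone and by the projections of certain algebraic Mukai vectors $\abf$ with
\begin{align*}
\abf^2\geq-2\qquad\mbox{and}\qquad|(\abf,\vbf)|\leq\tfrac12\vbf^2.
\end{align*}
The second inequality forces $\abf\in\Lambda_M$, and then the first gives $\abf^2\geq0$. Therefore the ample cone of $M'$ is the whole positive cone.

By Theorem~\ref{Weyl}(1), $f^*$ is trivial on $\Lambda_M^\perp$. The period of $M'$ lies in $\Lambda_M^\perp\otimes\C$, so $f^*$ is a Hodge isometry of $H^2(M',\Z)$. It is a monodromy operator, since it comes from a birational map, and it preserves the ample cone of $M'$. By the Torelli theorem \cite[Theorem 1.3]{Mar11}, a monodromy Hodge isometry that sends a K\"ahler class to a K\"ahler class is induced by an automorphism. This automorphism of $M'$ has first dynamical degree $\lambda$, and so it has entropy $n\log\lambda$ by Theorem~\ref{Oguiso}.
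\end{proof}

\begin{rem}\label{Open}
The only lower bound that we have for $\max_p\lambda_p(f_n)$ is the constant $\lambda$. We do not know whether $\log\lambda_n(f_n)$ has order exactly $\sqrt n$, nor whether $\lambda_n(f_n)>\lambda_{n-1}(f_n)$. Corollary~\ref{Ratios} shows that if the strict inequality holds for all birational maps of hyperk\"ahler manifolds with $\lambda_1>1$, then the ratio cannot be bounded away from $1$ in terms of $\lambda_1$ alone.
\end{rem}

\end{document}
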